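\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{facts}[thm]{Facts}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\Etop}{\mathcal E_{top}}
\newcommand{\sE}{\mathsf E}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ee}{\mathfrak e}
\newcommand{\FF}{\mathfrak F}
\newcommand{\pp}{\mathfrak p}
\newcommand{\sfr}{\mathfrak s}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[From SW to Gr: arbitrary harmonic forms]{From Seiberg--Witten to Gromov:\\ MCE and Arbitrary Harmonic Forms}
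\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taubes's convergence theorem for self-dual harmonic 2-forms, and Y.-J. Lee's extension of it to manifolds with cylindrical ends, assume that the form vanishes transversely. Lee also requires nondegenerate zeros, flow lines and limiting solutions on the ends. We prove local convergence with none of these assumptions, over the whole manifold, from an upper bound on the topological energy. We prove global convergence in the same generality, with at most countably many components. The result is new for closed 3- and 4-manifolds as well. The main ingredient is a stability estimate for the 3-dimensional Bogomolny bound which is uniform in the size of the perturbation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Taubes showed in \cite{T} that solutions of the Seiberg--Witten equations, perturbed by a large multiple of a symplectic form, concentrate along a pseudo-holomorphic curve. In \cite{Ts} he allowed the form to vanish along circles. With the conventions of \cite{KM,L}, the equations on a $\Spinc$ 4-manifold $(X,\sfr)$ are
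\begin{equation}\label{eq:SW}
\Big(\tfrac12F_A^+-\rho^{-1}(\Psi\Psi^*)_0+\tfrac i4\mu^+,\ D_A\Psi\Big)+\hat\pp(A,\Psi)=0 .
\end{equation}
Here $\mu$ is a 2-form, and $\hat\pp$ is an auxiliary nonlocal perturbation, which is zero when $X$ is closed. We use the terms ``t-curve'', ``t-orbit'' and ``t-convergence'' from \cite{L}; see Definitions \ref{def:tcurve} and \ref{def:tconv}.

\begin{thm}[{\cite[Theorem 2.2]{Ts}}]\label{thm:Taubes}
Let $X$ be closed, and let $\omega$ be a self-dual harmonic 2-form which vanishes transversely. Any sequence of solutions with $\mu^+=r_n\omega/2$ and $r_n\to\infty$ has a subsequence that t-converges to a t-curve in $X-\omega^{-1}(0)$.
\end{thm}

Lee \cite[Theorems 1.7 and 1.9]{L} extended this to manifolds with cylindrical ends (MCE), under several nondegeneracy assumptions. These fail in simple examples. The real part of a holomorphic 2-form on a K\"ahler surface vanishes along a canonical divisor. A harmonic 1-form pulled back to $S^1\times\Sigma$ from a surface of genus at least two vanishes along circles. A rational harmonic 1-form on a flat 3-torus has a continuum of closed flow lines. This article proves convergence for every harmonic form.

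\subsection{The main theorems}
Let $X$ be a connected oriented Riemannian $\Spinc$ 4-manifold which is the union of a compact piece $X_c$ and finitely many (possibly no) product ends $[0,\infty)\times Y_i$. Write $s$ for the coordinate on $[0,\infty)$, and put $X_L=X_c\cup\{s\le L\}$. A \emph{unit piece} is $X_c$ or a set $[l,l+1]\times Y_i$.

Let $\nu$ be any closed and coclosed 2-form which is asymptotic in $C^\infty$, on each end, to a harmonic 2-form $\nu_i$ on $Y_i$. The convergence is then exponential \cite[\S4.3]{L}. Put
\[
\omega=2\nu^+,\qquad h=|\omega|/\sqrt2,\qquad Z=\omega^{-1}(0),\qquad \theta_i=*\nu_i,\qquad Z_i=\theta_i^{-1}(0).
\]
An end is \emph{vanishing} if $\nu_i=0$, and \emph{nonvanishing} otherwise. Set
\begin{equation}\label{eq:ell}
\ell_i=\frac12\Big(c_1(\sfr)\cdot[\theta_i]-\int_{Y_i-Z_i}\frac i{2\pi}F_{A^K}\wedge\theta_i\Big),
\end{equation}
where $A^K$ is the connection on $K^{-1}=\ker\theta_i$ induced by the Levi-Civita connection. The integral converges absolutely (Lemma \ref{lem:kappa}).

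\begin{assumption}\label{assume}
We consider smooth solutions $\cc_n=(A_n,\Psi_n)$ of \eqref{eq:SW} with $\mu=\mu_r$, $\hat\pp=\hat\pp_r$ and $r=r_n\to\infty$, where:
\begin{enumerate}
\item $\mu_r=r\nu+w_r$. The forms $w_r$ are closed, bounded in $C^0$, and pulled back from $Y_i$ on each end.
\item $\hat\pp_r$ is supported on the vanishing ends, where it has the form $\chi_i(s)\hat{\mathfrak q}_i+\lambda_i(s)\hat\pp_i'$ of \cite[(24.2)]{KM}. The tame perturbations $\mathfrak q_i,\pp_i'$ stay bounded in the Banach space of \cite[Theorem 11.6.1]{KM}. The cutoff $\chi_i$ and the bump function $\lambda_i$ are translates of fixed functions. Moreover $r_n^{-1/2}\hat\pp_{r_n}(\cc_n)\to0$ uniformly on compact sets.
\item On each end, $\cc_n$ differs by an element of $L^2_1$ from a translation-invariant configuration, its \emph{$Y_i$-end limit}.
\end{enumerate}
\end{assumption}

Item (2) holds trivially if $\hat\pp_r=0$. Let $\Etop$ be the perturbed topological energy, recalled in \S\ref{sec:Etop}. In the next two theorems, $\zeta$ depends only on $X$, $\sfr$, $\nu$ and the bounds and fixed functions in Assumption \ref{assume}.

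\begin{thm}[\textbf{local convergence}]\label{thm:local}
Adopt Assumption \ref{assume}, and suppose that for some $\sE\ge0$ and all $n$,
\begin{equation}\label{eq:hyp}
r_n^{-1}\Etop(\cc_n)\le \sE .
\end{equation}
\begin{itemize}
\item[(a)] A subsequence of $\{\cc_n\}$ t-converges, over all of $X$, to a t-curve $C_0$.
\item[(b)] The integral of $\omega$ over the part of $C_0$ in any unit piece is at most $\zeta(1+\sE)$. Moreover, for all $L$,
\[
\int_{C_0\cap X_L}\omega\le L\sum_i\ell_i+\zeta(1+\sE).
\]
\end{itemize}
\end{thm}

On a given end, write $\cc_n^{t}$ for the pull-back of $\cc_n$ under $s\mapsto s+t$. The cylinder $\R\times Y_i$ always carries the form $ds\wedge\theta_i+\nu_i$. Let $\mathcal P_i$ be the set of t-orbits $\gamma$ in $Y_i$ with $\int_\gamma\theta_i=\ell_i$.

\begin{thm}[\textbf{global convergence}]\label{thm:global}
Keep the hypotheses of Theorem \ref{thm:local}. After passing to a further subsequence, each nonvanishing end has an at most countable set of nonconstant t-curves $C_{i,k}$ in $\R\times Y_i$, and shifts $s^k_n\to\infty$ with $|s^k_n-s^l_n|\to\infty$ for $k\neq l$, such that:
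\begin{itemize}
\item[(a)] $\cc_n^{s_n^k}$ t-converges to $C_{i,k}$. Suppose that along some subsequence $s_n\to\infty$ and $|s_n-s^k_n|\to\infty$ for every $k$. Then a further subsequence of $\cc_n^{s_n}$ t-converges to $\R\times\gamma$ for some $\gamma\in\mathcal P_i$.
\item[(b)] $\sum_k\int_{C_{i,k}}\nu_i\le\zeta(1+\sE)$, and each $C_{i,k}$ obeys the bound on unit pieces in Theorem \ref{thm:local}(b).
\item[(c)] Suppose $\mathcal P_i$ is finite. Then $C_0$ is asymptotic to a t-orbit on the $Y_i$-end, and each $C_{i,k}$ is asymptotic to t-orbits at $\pm\infty$. The curvature currents of the $Y_i$-end limits converge on $Y_i-Z_i$ to a t-orbit $\gamma_i$. Every sufficiently large finite set of the $C_{i,k}$, ordered by their shifts, is a chain from the limit of $C_0$ to $\gamma_i$. If in addition the zeros of $\theta_i$ are nondegenerate, there are only finitely many $C_{i,k}$.
\item[(d)] Suppose $\mathcal P_i$ is finite for every nonvanishing end. Let $\eta$ be a closed 2-form which is zero near $Z$ and far out on the vanishing ends. Far out on each other end, let $\eta$ be the pull-back of a form $\eta_i\in\Omega^2_c(Y_i-Z_i)$. Then
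\[
\lim_{n\to\infty}\int_X\frac i{2\pi}F_{A_n^E}\wedge\eta=\int_{C_0}\eta+\sum_{i,k}\int_{C_{i,k}}\eta_i ,
\]
and the sum has finitely many nonzero terms.
\end{itemize}
\end{thm}

The connection $A^E$ is defined in \S\ref{sec:split}. The integrals in (d) are limits of integrals against smooth cutoffs in $s$ that are translated to infinity.

\begin{rem}
The sequences in \cite[Theorems 1.7 and 1.9]{L} satisfy Assumption \ref{assume} and \eqref{eq:hyp}, by Assumption 3.4 and Lemmas 4.3 and 5.2 there. Theorem \ref{thm:local} and Theorem \ref{thm:global}(a),(b) drop the following hypotheses of \cite{L}:
\begin{itemize}
\item transversality of the zero set in $X$;
\item nondegeneracy of the zeros and flow lines of $\theta_i$, and finiteness of the set of flow lines of bounded action;
\item regularity and convergence of the $Y_i$-end limits;
\item the constraint $[w_r]=4\pi c_1(\sfr)$, and the presence of a nonvanishing end.
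\end{itemize}
The vanishing ends are also no longer cut off. In the setting of \cite{L} each $\mathcal P_i$ is finite and each $Z_i$ on a nonvanishing end is nondegenerate, so (c) gives a finite chain. Part (d) identifies its relative homology class over $\R$, without the condition $b_1(Y_i)=0$ that \cite{L} imposes on vanishing ends.
\end{rem}

\begin{rem}
Two things proved in \cite{L} for nondegenerate data are not extended here. One is the $L^1$ bound for the curvature across the zero set, together with the related strong form of t-convergence. The other is the exact formula for the energy of the limit \cite[Theorem 1.9(d)]{L}. We have only upper bounds for this energy. In particular, we do not know whether \eqref{eq:closed} below is an equality for every $\omega$.
\end{rem}

\subsection{Applications to closed manifolds}
Let $R$ denote the scalar curvature.

\begin{cor}\label{cor:closed}
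Theorem \ref{thm:Taubes} holds for every self-dual harmonic form $\omega\ne0$, and with $\mu^+=r_n\omega/2+w_n^+$ for any $C^0$-bounded $w_n^+$. The limit $C$ satisfies
\begin{equation}\label{eq:closed}
\int_C\omega\le\frac12c_1(\sfr)\cdot[\omega]-\frac1{2\pi}\int_{X-Z}\Big(\frac{|\nabla\omega|^2}{8h}+\frac{Rh}4\Big).
\end{equation}
\end{cor}

\begin{cor}\label{cor:3d}
Let $\theta\neq0$ be any harmonic 1-form on a closed $\Spinc$ 3-manifold. Consider solutions of the 3-dimensional Seiberg--Witten equations perturbed by $r_n{*\theta}+w_n$, where $r_n\to\infty$ and the $w_n$ are closed and bounded in $C^0$. A subsequence t-converges to a t-orbit $\gamma$, and $\int_\gamma\theta$ is the number $\ell$ given by \eqref{eq:ell}.
\end{cor}

\subsection{Relation to earlier work}
Taubes \cite[Theorem 2.3]{Ts} obtains a curve for a degenerate $\omega$ when the Seiberg--Witten \emph{invariant} is nonzero, by perturbing the metric. That argument does not apply to a given sequence of solutions. He remarks there, without proof, that such sequences can be handled under mild restrictions on the zeros, for instance when only finitely many are degenerate. Corollary \ref{cor:closed} needs no restriction. For Morse--Novikov forms, Corollary \ref{cor:3d} is contained in \cite[Theorem 1.3]{L}.

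On a MCE the difficulty is the energy bound. When the form is translation invariant on the ends, as in \cite{LT,Ch}, one can use the monotonicity of the Chern--Simons--Dirac functional. In general there is an error term, which pairs the curvature with a decaying form. Lee controls it by an $L^1$ bound on the curvature, and that bound rests on a monotonicity formula near transverse zeros. We show instead that on every slice the error is absorbed by the energy of that slice (Proposition \ref{prop:stable}). The proof uses Yomdin's quantitative Sard theorem \cite{Y} and a rational approximation in the manner of Tischler. The setting, the use of the topological energy and the estimates for $\hat\pp$ come from \cite{KM,L}. Lemma \ref{lem:kappa} is a version of an inequality of Stern \cite{St}.

To pass from the energy bound to a curve, we replace Taubes's pointwise estimates by integral ones. The gauge-invariant Jacobian, its bound by the energy, and its relation to singular circle-valued maps are taken from the work of Parise, Pigati and Stern on the abelian Higgs model \cite{PPS}. They obtain calibrated limits in a nonabelian setting in \cite{PPS2}. Shibata \cite{Sh} compares Seiberg--Witten and abelian Higgs energies on symplectic manifolds, using Taubes's estimates. Regularity of the limit is the theorem of Rivi\`ere and Tian \cite{RT}.

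\subsection{Conventions and notation}
Inner products are real, and $\Delta=-d^*d$. The letter $\zeta$ denotes a large constant and $a$ a small positive exponent. They may change from line to line, but they are independent of $r$, of the configuration, and of the parameters $\delta,\varepsilon,s$. Integrals over curves include the weights. A 2-form $\Theta$ is identified with the current $\xi\mapsto\int\Theta\wedge\xi$. We often omit the index $n$.

Sections 2 and 3 contain preliminaries. Section 4 proves the energy bound. Section 5 extracts a curve from a local energy bound. Section 6 proves the theorems.

\section{Preliminaries: the $Gr$ side}

\subsection{t-curves and t-orbits}
On $X-Z$, define $J$ by $\omega=h\,g(J\cdot,\cdot)$. Let $E\subset\mathbb S^+$ be the eigenbundle on which $i\rho(\omega)$ is positive.

\begin{defn}\label{def:tcurve}
A \emph{$J$-holomorphic subvariety} of an open set $U\subset X-Z$ is a closed subset of $U$ that is a $J$-holomorphic curve off a discrete set (cf.\ \cite[\S2(d)]{Ts}). A \emph{holomorphic cycle} is a locally finite sum of irreducible subvarieties with positive integer weights. A \emph{t-curve} is a holomorphic cycle in $X-Z$ which represents $c_1(E)\in H^2(X-Z;\R)$.

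A t-curve in $\R\times Y_i$ is \emph{constant} if it has the form $\R\times\gamma$. Then $\gamma$ is a \emph{t-orbit}; it is a weighted union of flow lines of the vector field dual to $\theta_i$, properly embedded in $Y_i-Z_i$. A t-curve is \emph{asymptotic} to $\gamma$ on an end if its translates converge as currents to $\R\times\gamma$. A \emph{chain} is a finite list of t-curves in which the $+\infty$-limit of each is the $-\infty$-limit of the next.
\end{defn}

Where $\omega$ vanishes transversely, $E$ has degree one on the linking 2-spheres of $Z$ \cite[Lemma 2.1]{Ts}. A t-curve in our sense therefore satisfies the linking condition used in \cite{L}.

\begin{lemma}\label{lem:const}
On a t-curve $C$ in $\R\times Y_i$, the forms $ds\wedge\theta_i$ and $\nu_i$ are nonnegative. If $\int_C\nu_i=0$, then $C$ is constant.
\end{lemma}
\begin{proof}
On a $J$-complex line these forms equal $|\theta_i||\partial_s^\top|^2$ and $|\theta_i||\partial_s^\perp|^2$ times the area form. A closed current tangent to $\partial_s$ is translation invariant, by Cartan's formula.
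\end{proof}

\begin{facts}\label{facts}
We use the following results.
\begin{enumerate}
\item (\cite{JS,ABO}) Let $v$ be a $W^{1,1}$ map from a 4-ball to $S^1$. If the distribution $d\ip{dv,iv}$ has finite mass, it is $2\pi$ times an integer rectifiable 2-cycle.
\item (\cite{RT}) Let $J$ be compatible with a symplectic form. An integer rectifiable 2-cycle whose tangent planes are almost everywhere positively oriented $J$-complex lines is a holomorphic cycle.
\item (\cite{Y}) Let $k>3$, and let $f$ be a function on the unit ball of $\R^3$ with $\|f\|_{C^k}\le M$. For $0<t\le1$, the set $f(\{|df|\le t\})$ has measure at most $\zeta(k,M)\,t^{1-3/k}$.
\end{enumerate}
\end{facts}

\subsection{Harmonic 1-forms near their zeros}
Let $\theta\ne0$ be a harmonic 1-form on a closed 3-manifold $Y$, and put $h=|\theta|$.

\begin{lemma}\label{lem:kato}
$\int_{\{h>0\}}|\nabla\theta|^2h^{-5/4}<\infty$.
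\end{lemma}
\begin{proof}
Put $h_t=(h^2+t^2)^{1/2}$. Multiply the Bochner formula $\frac12\Delta h_t^2=|\nabla\theta|^2+\mathrm{Ric}(\theta,\theta)$ by $h_t^{-5/4}$ and integrate:
\[
\int h_t^{-5/4}|\nabla\theta|^2\le\frac54\int h_t^{-5/4}|dh_t|^2+\zeta .
\]
The tensor $\nabla\theta$ is symmetric and traceless, so $|dh_t|^2\le\frac23|\nabla\theta|^2$. Absorb this term and let $t\to0$.
\end{proof}

The next lemma removes $\theta$ near its zeros while keeping it closed and hardly increasing its pointwise norm.

\begin{lemma}\label{lem:sard}
For every small $\delta>0$ there are a smooth closed 1-form $\theta_\delta$ and a function $\varphi_\delta\colon Y\to[0,1]$ such that
\[
\theta_\delta=0\ \text{ on }\{h\le\delta\},\qquad|\theta_\delta-\varphi_\delta\theta|\le\zeta\delta^ah,\qquad\|\theta_\delta-\theta\|_{L^1}\le\zeta\delta^a .
\]
\end{lemma}
\begin{proof}
Let $m=b_1(Y)$ and $Q=\lfloor\delta^{-1/(2m+1)}\rfloor$. By Dirichlet's approximation theorem there are an integer $1\le N\le Q^{2m}$ and a harmonic form $\theta'$ such that $N\theta'$ has integer periods and
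\[
\|\theta'-\theta\|_{C^k}\le\zeta/(NQ^2),\qquad k=12m+6 .
\]
Put $t=1/(NQ)$, so that $t\ge Q^{-2m-1}\ge\delta$. Write $\theta'=df$ with $f\colon Y\to\R/N^{-1}\Z$. Apply Fact \ref{facts}(3) on a fixed finite cover of $Y$ by balls. It shows that the compact set $V=f(\{|\theta'|\le2t\})$ has measure at most
\[
\zeta t^{1-3/k}\le\zeta tQ^{1/2}=\zeta N^{-1}Q^{-1/2}.
\]
The circle has length $N^{-1}$. So there is a smooth function $\varphi$ from the circle to $[0,1]$ which vanishes on $V$ and has mean $\bar\varphi\ge1-\zeta Q^{-1/2}$. Set $\varphi_\delta=\varphi\circ f$ and $\theta_\delta=\varphi_\delta\,df$.

The form $\theta_\delta$ is closed. Where $\varphi_\delta\neq0$ we have $|\theta'|>2t$ and $|\theta'-\theta|\le\zeta t/Q$. For small $\delta$ this gives $h>t\ge\delta$ and $|\theta'-\theta|\le\zeta h/Q$ there, which proves the first two assertions. Finally, $[\theta_\delta]=\bar\varphi[\theta']$ and $*\theta'$ is closed, so
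\[
\int(1-\varphi_\delta)|\theta'|^2=\int(\theta'-\theta_\delta)\wedge*\theta'=(1-\bar\varphi)\|\theta'\|_{L^2}^2\le\zeta Q^{-1/2}.
\]
By Cauchy--Schwarz, $\|\theta_\delta-\theta'\|_{L^1}\le\zeta Q^{-1/4}$.
\end{proof}

\section{Preliminaries: the $SW$ side}

\subsection{Setup}
Put
\[
\tau=r/8,\qquad\Psi=(r/2)^{1/2}\psi,\qquad F=\tfrac i2F_A,\qquad\hat\rho=\tfrac i2\rho .
\]
Thus $F$ is a real closed 2-form in the class $\pi c_1(\sfr)$. For a real self-dual form $\eta$, the endomorphism $\hat\rho(\eta)$ is hermitian with eigenvalues $\pm|\eta|/\sqrt2$. Define the self-dual form $q=q(\psi)$ by $\hat\rho(q)=2(\psi\psi^*)_0$. Then \eqref{eq:SW} reads
\begin{equation}\label{eq:SWn}
F^+=\tau(\omega-q)+\tau^{1/2}p_1,\qquad D\psi=p_2 ,
\end{equation}
where $p=(p_1,p_2)$ collects the contributions of $w_r$ and $\hat\pp_r$. By Assumption \ref{assume}, $p\to0$ uniformly on compact sets and on the nonvanishing ends. The \emph{energy density} is
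\[
e=|\nabla\psi|^2+\frac1{4\tau}|F|^2+\frac\tau2|\omega-q|^2 .
\]
The Weitzenb\"ock formula is
\begin{equation}\label{eq:weitz}
D^*D=\nabla^*\nabla-2\hat\rho(F^+)+R/4,\qquad\text{and}\qquad 2\ip{\hat\rho(F^+)\psi,\psi}=\ip{F,q}.
\end{equation}
Let $\chi$ have compact support. Apply \eqref{eq:weitz} to $\psi$, pair with $\chi\psi$, and add $\frac1{2\tau}\chi|F^+-\tau(\omega-q)|^2$. For a solution of \eqref{eq:SWn}, integration gives
\begin{equation}\label{eq:local}
\begin{split}
\int\chi F\wedge\omega={}&\int\chi\Big(e+\frac R4|\psi|^2\Big)+\frac1{4\tau}\int\chi F\wedge F-\frac12\int|\psi|^2\Delta\chi\\
&-\int\Big(\tfrac12\chi|p_1|^2+\chi|p_2|^2+\ip{p_2,\rho(d\chi)\psi}\Big).
\end{split}
\end{equation}
We also need an identity valid for any spinor and any real 1-form $\xi$:
\begin{equation}\label{eq:current}
\ip{D\psi,i\rho(\xi)\psi}=\ip{\nabla_\xi\psi,i\psi}+\tfrac12\ip{d^*q,\xi}.
\end{equation}
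It follows from the Clifford relation $\rho(\xi')\rho(\xi)=-\ip{\xi',\xi}+\rho(\xi'\wedge\xi)$.

\subsection{The Jacobian and t-convergence}\label{sec:split}
Over $X-Z$, write $\psi=(\alpha,\beta)$ in $\mathbb S^+=E\oplus(E\otimes K^{-1})$. Orthogonal projection defines connections on the summands; $A^E$ is the one on $E$. Then
\[
\nabla\psi=(\nabla\alpha-b^*\beta,\ \nabla\beta+b\alpha),\qquad F=F_E+\kappa,
\]
where $F_E=iF_{A^E}$ and $\kappa=\frac i2F_{A^K}$. The tensors $b$ and $\kappa$ do not depend on $(A,\psi)$. One has $|b|^2=\frac18|\nabla(\omega/h)|^2$ and $|\kappa|\le\zeta(1+|b|^2)$. Put
\[
e_0=|d\sqrt h|^2+h|b|^2=\frac{|\nabla\omega|^2}{8h}.
\]
Writing $\hat\rho(\omega-q)$ as a matrix in this splitting gives
\begin{equation}\label{eq:potential}
\tfrac12|\omega-q|^2=(h-|\alpha|^2)^2+2(h+|\alpha|^2)|\beta|^2+|\beta|^4 .
\end{equation}

\begin{defn}\label{def:tconv}
A sequence \emph{t-converges} to a t-curve $C$ if its \emph{curvature currents} $F_E/2\pi$ converge to $C$ on $X-Z$, and the sets $\alpha_n^{-1}(0)$ converge to $C$ locally in the Hausdorff sense. The latter means that every point of $C$ is a limit of zeros of $\alpha_n$, and that each compact set disjoint from $C\cup Z$ contains no zero of $\alpha_n$ for large $n$. On a 3-manifold $Y$ we apply this to the pull-backs to $\R\times Y$.
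\end{defn}

(The definition in \cite{L} also records the Hausdorff dimension of the individual sets $\alpha_n^{-1}(0)$, which we do not consider.) Following \cite{PPS}, put
\[
u=\alpha/\sqrt h,\qquad j=\ip{\nabla u,iu},\qquad\Theta=F_E+dj .
\]
The form $\Theta$ is closed, and $\Theta(v,v')=2\ip{i\nabla_vu,\nabla_{v'}u}+(1-|u|^2)F_E(v,v')$. Hence
\begin{equation}\label{eq:jac}
|\Theta|\le|\nabla u|^2+\big|1-|u|^2\big|\,|F_E| .
\end{equation}

\begin{lemma}\label{lem:lower}
Let $U$ be a relatively compact open set on which $h\ge\delta$, where $0<\delta\le1$. Let $0\le\chi\le1$ be compactly supported in $U$, with $|d\chi|\le\zeta/\delta$. For $\tau\ge1$ and every configuration $(A,\psi)$,
\[
\int\chi e\ge\int\chi\,(h|\Theta|+e_0)-\zeta\delta^{-3}\tau^{-1/2}\Big(1+\int_Ue\Big).
\]
The constant depends only on the constant in the bound for $d\chi$, and on bounds for the volume of $U$, the curvature of the metric and $\|\omega\|_{C^2}$.
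\end{lemma}
\begin{proof}
Expand $|\nabla\psi|^2$, discard $|\nabla\beta|^2+|b^*\beta|^2$, and substitute $\alpha=\sqrt h\,u$:
\[
|\nabla\psi|^2\ge h|\nabla u|^2+|u|^2e_0+\tfrac12\ip{dh,d(|u|^2-1)}-2\ip{\nabla\alpha,b^*\beta}+2\ip{\nabla\beta,b\alpha}.
\]
By \eqref{eq:potential}, the rest of $e$ is at least $\big|h-|\alpha|^2\big|\,|F|\ge h\big|1-|u|^2\big|(|F_E|-|\kappa|)$. Add these, multiply by $\chi$ and use \eqref{eq:jac}. Integrate by parts the terms containing $d(|u|^2-1)$ and $\nabla\beta$. On $U$ we have $|b|+e_0+h|\kappa|+|\nabla^2h|\le\zeta/\delta$ and $|\nabla b|\le\zeta/\delta^2$. So the total error is at most
\[
\zeta\Big(\delta^{-1}\big\|1-|u|^2\big\|+\delta^{-1}\|\beta\|\,\|\nabla\alpha\|+\delta^{-2}\|\beta\|\,\|\alpha\|\Big),
\]
with norms in $L^2(U)$. Let $M^2=1+\int_Ue$. By \eqref{eq:potential},
\[
\big\|1-|u|^2\big\|\le M\delta^{-1}\tau^{-1/2},\qquad\|\beta\|\le M(\delta\tau)^{-1/2},\qquad\|\alpha\|\le\zeta M .
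\]
Also $\|\nabla\alpha\|\le\|\nabla\psi\|+\|b^*\beta\|\le\zeta M\delta^{-3/2}$. The lemma follows.
\end{proof}

\section{Energy bounds}

\subsection{Stability of the Bogomolny bound}
Let $\theta$ be a harmonic 1-form on a closed $\Spinc$ 3-manifold $Y$. Regard a configuration $(B,\psi)$ on $Y$ as an invariant one on $(\R/\Z)\times Y$, and identify a 1-form $\vartheta$ with the self-dual form $ds\wedge\vartheta+*\vartheta$. Then $q$ is a 1-form with $|q|=|\psi|^2$. In this subsection $h=|\theta|$, $e_0=|\nabla\theta|^2/4h$, $E$ and $\kappa$ are defined by $\theta$, and integrals involving $e_0$ or $\kappa$ are over $\{h>0\}$. For any 1-form $\vartheta$, put
\[
W(\vartheta)=\int_Y\Big(|\nabla\psi|^2+\frac1{4\tau}|F|^2+\tau|\vartheta-q|^2\Big).
\]
The Weitzenb\"ock formula gives
\begin{equation}\label{eq:bogo}
W(\vartheta)+\int_Y\frac R4|\psi|^2=\int_YF\wedge\vartheta+\int_Y\Big(|D\psi|^2+\frac1{4\tau}\big|{*F}-2\tau(\vartheta-q)\big|^2\Big).
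\end{equation}
For $\vartheta=\theta$, the left side is therefore at least $\wp:=\int F\wedge\theta=\pi c_1(\sfr)\cdot[\theta]$. This is the Bogomolny bound. In this notation, \eqref{eq:ell} reads $2\pi\ell=\wp-\int\kappa\wedge\theta$. We will often use
\begin{equation}\label{eq:psiL2}
\big\||\psi|^2-|\vartheta|\big\|_{L^2}\le(W(\vartheta)/\tau)^{1/2}.
\end{equation}
Fix a smooth $\chi_*\colon\R\to[0,1]$ which is $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. Let $\chi_\delta=\chi_*(h/\delta)^2$.

\begin{lemma}\label{lem:kappa}
Let $\theta\neq0$. The integral $\int\kappa\wedge\theta$ converges absolutely, and
\begin{equation}\label{eq:stern}
\int\Big(e_0+\frac{Rh}4\Big)\ge\int\kappa\wedge\theta=\wp-2\pi\ell .
\end{equation}
Moreover, for every connection $B$,
\begin{equation}\label{eq:flux}
\Big|\int F_E\wedge\theta_\delta-2\pi\ell\Big|\le\zeta\delta^a .
\end{equation}
\end{lemma}
\begin{proof}
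We have $h|\kappa|\le\zeta(h+e_0)$. So Lemma \ref{lem:kato} gives
\begin{equation}\label{eq:tail}
\int_{\{0<h\le t\}}(e_0+h|\kappa|)\le\zeta t^{1/4}\qquad(0<t\le1),
\end{equation}
and absolute convergence follows. Over $\{h>0\}$, twist the spinor bundle by $E^{-1}$ and take the connection which is trivial on the first summand. Then $F=\kappa$. The compactly supported spinor $(\sqrt{\chi_\delta h},0)$ has $q=\chi_\delta\theta$, so the Weitzenb\"ock formula yields
\[
\int\chi_\delta\,\kappa\wedge\theta\le\int\Big(|d\sqrt{\chi_\delta h}|^2+\chi_\delta h|b|^2+\chi_\delta\frac{Rh}4\Big).
\]
The function $h|d\sqrt{\chi_\delta}|^2$ is supported in $\{h\le\delta\}$ and is at most $\zeta e_0$. Let $\delta\to0$ to get \eqref{eq:stern}.

Since $\theta_\delta$ is closed, we may replace $F$ in $\int F\wedge\theta_\delta$ by a fixed form in its class. By Lemma \ref{lem:sard}, this integral is $\wp+O(\delta^a)$. The same lemma and \eqref{eq:tail} give, on splitting $Y$ at $h=t$,
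\[
\int|\kappa|\,|\theta_\delta-\theta|\le\zeta t^{1/4}+\zeta t^{-2}\delta^a .
\]
Take $t=\delta^{a/4}$ and decrease $a$ to obtain \eqref{eq:flux}.
\end{proof}

Suppose $\vartheta$ is within $\varepsilon$ of $\theta$ and $W(\vartheta)$ is bounded. Then \eqref{eq:bogo} gives the Bogomolny bound with an error of order $\varepsilon\|F\|_{L^2}\le\zeta\varepsilon\tau^{1/2}$. The next proposition has an error which does not grow with $\tau$.

\begin{prop}\label{prop:stable}
Let $\tau^{-1}\le\varepsilon\le1$, and let $\vartheta$ be any 1-form with $\|\vartheta-\theta\|_{C^1}\le\varepsilon$. Every configuration on $Y$ satisfies
\[
W(\vartheta)+\int_Y\frac R4|\psi|^2\ge\wp-\zeta\varepsilon^a .
\]
\end{prop}
\begin{proof}
By \eqref{eq:psiL2}, the left side is at least $\frac12W(\vartheta)-\zeta$. So we may assume that $W(\vartheta)\le\zeta$ and that $\varepsilon$ is small. Then \eqref{eq:psiL2} gives $\int R|\psi|^2=\int Rh+O(\varepsilon^{1/2})$. This settles the case $\theta=0$.

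Otherwise put $\delta=\varepsilon^{1/8}$ and $U=\{h>\delta/4\}$. At each point of $U$, lift the shortest rotation from $\vartheta/|\vartheta|$ to $\theta/|\theta|$ to an element of $SU(2)$ near the identity, and multiply it by $(|\theta|/|\vartheta|)^{1/2}$. This defines an automorphism $P$ of the spinor bundle over $U$. It is a smooth function of $(\theta,\vartheta)$, homogeneous of degree zero, and equal to $1$ when $\theta=\vartheta$. Therefore
\[
|P-1|+|\nabla P|\le\zeta\varepsilon\delta^{-2},\qquad|\theta-q(P\psi)|=\frac{|\theta|}{|\vartheta|}\,|\vartheta-q(\psi)| .
\]
Let $e$ and $\Theta$ be the energy density and Jacobian of $(B,P\psi)$ with respect to $\theta$. It follows that $\int_Ue\le W(\vartheta)+\zeta\varepsilon^{3/4}$. Since $\delta^{-3}\tau^{-1/2}\le\varepsilon^{1/8}$, Lemma \ref{lem:lower} gives
\begin{equation}\label{eq:stable1}
W(\vartheta)\ge\int\chi_\delta h|\Theta|+\int\chi_\delta e_0-\zeta\varepsilon^{1/8}.
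\end{equation}
In particular $\int\chi_\delta h|\Theta|\le\zeta$. The form $\theta_\delta$ is closed, is supported where $\chi_\delta=1$, and has $|\theta_\delta|\le(1+\zeta\delta^a)h$. Hence
\[
\int\chi_\delta h|\Theta|\ge\int\Theta\wedge\theta_\delta-\zeta\delta^a=\int F_E\wedge\theta_\delta-\zeta\delta^a\ge2\pi\ell-\zeta\delta^a,
\]
by \eqref{eq:flux}. Insert this and \eqref{eq:tail} in \eqref{eq:stable1} to get $W(\vartheta)\ge2\pi\ell+\int e_0-\zeta\varepsilon^a$. Now apply \eqref{eq:stern}.
\end{proof}

\subsection{The topological energy}\label{sec:Etop}
Return to a solution on $X$ as in Assumption \ref{assume}. On an end, dropping the index $i$, write
\[
\omega=ds\wedge\vartheta(s)+*\vartheta(s),\qquad\|\vartheta(s)-\theta\|_{C^1}\le\varepsilon(s):=\zeta\exp(-as).
\]
In temporal gauge the solution is a path $x(s)$ of configurations on $Y$, with
\begin{equation}\label{eq:flow}
\dot x+\FF+\pp=0 .
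\end{equation}
Here $\FF$ is the gradient of the Chern--Simons--Dirac functional of the slice. The term $\pp$ is the gradient of a gauge-invariant function $f_s$, normalized to vanish at a fixed reference configuration. On nonvanishing ends $f_s=0$. On the others, $f_0=0$ and $\partial_sf_s$ is supported in an interval of bounded length.

We measure the vectors in \eqref{eq:flow} by $(2/r)^{1/2}$ times the $L^2$ norm of \cite{KM}. Let $W=W(\vartheta(s))$. Then $\int_{\{s\}\times Y}e=|\dot x|^2+W$, and $|\FF|^2$ is the last integral in \eqref{eq:bogo} for the form $\vartheta(s)+*w_r/r$.

A tame perturbation has $L^2$ norm at most $\zeta(\|\Psi\|+1)$ \cite[Theorem 11.6.1]{KM}. Integrating along a segment to a representative in Coulomb gauge gives $|\partial_sf_s|\le\zeta(\|F\|+\|\Psi\|+1)(\|\Psi\|+1)$, with norms in $L^2(Y)$ \cite[proof of Lemma 3.8]{L}. By \eqref{eq:psiL2}, we obtain
\begin{equation}\label{eq:pbounds}
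|\FF|^2\le\zeta(1+W),\qquad|\pp|^2\le\zeta\big(\varepsilon+(W/\tau)^{1/2}+\tau^{-1}\big),\qquad r^{-1}|\partial_sf_s|\le\zeta(1+W^{3/4}).
\end{equation}

The perturbed topological energy $\Etop$ is the limit, as $L\to\infty$, of
\[
\Etop(X_L)=\frac14\int_{X_L}F_A\wedge(F_A+i\mu_r)-\int_{\partial X_L}\ip{\Psi,D_B\Psi}-2\sum_if_{i,L}(x(L));
\]
see \cite[\S4.1]{L}. Let $\Etop^0(X_L)$ be the same expression without the last sum. Define
\[
\ee=|\nabla\psi|^2+\frac1{4\tau}|F|^2+\frac\tau2\Big|\omega+\frac{2w_r^+}r-q\Big|^2+\frac R4|\psi|^2-\frac1r\ip{F,w_r}.
\]
Then
\begin{equation}\label{eq:ee}
\big|\ee-e-\tfrac14R|\psi|^2\big|\le\zeta\tau^{-1/2}(1+e).
\end{equation}
On the ends $w_r$ has no $ds$-component, so the integral of the left side over a slice is at most $\zeta\tau^{-1/2}(1+W)$. In our normalization, the identity between analytic and topological energy (\cite[\S4.5]{KM}, \cite[\S4.1]{L}) is
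\begin{equation}\label{eq:KM}
\frac2r\Big(\Etop^0(X_L)+\|\hat\pp_r(A,\Psi)\|^2_{L^2(X_L)}\Big)=\int_{X_L}\ee-\int_{X_L}F\wedge*\nu .
\end{equation}
Define the \emph{excess} of a slice by
\begin{equation}\label{eq:G}
\begin{split}
G(s)&=\int_{\{s\}\times Y}\ee-\wp+|\FF+\pp|^2-|\FF|^2\\
&=|\dot x|^2+|\FF+\pp|^2+\int_{\{s\}\times Y}F\wedge(\vartheta-\theta).
\end{split}
\end{equation}
The second line follows from \eqref{eq:bogo}. By \eqref{eq:flow}, $|\pp|^2+2\ip{\dot x,\pp}=|\FF|^2-|\FF+\pp|^2$. Also $\ip{\dot x,\pp}=\frac2r\big(\frac d{ds}f_s(x(s))-\partial_sf_s\big)$. So \eqref{eq:KM} becomes
\begin{equation}\label{eq:master}
\begin{split}
\int_{X_c}\ee+\sum_i\int_0^LG_i\,ds={}&\frac2r\Etop(X_L)+\frac4r\sum_i\int_0^L\partial_sf_{i,s}\,ds\\
&+\Big(\int_{X_L}F\wedge*\nu-L\sum_i\wp_i\Big).
\end{split}
\end{equation}

\subsection{Bounds on the excess}

\begin{lemma}\label{lem:G}
For large $r$ and all $s\ge0$,
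\[
G(s)\ge|\dot x|^2+\tfrac12W-\zeta\qquad\text{and}\qquad G(s)\ge-\zeta\exp(-as).
\]
\end{lemma}
\begin{proof}
The first line of \eqref{eq:G} gives
\begin{equation}\label{eq:Glow}
G\ge|\dot x|^2+W+\int_Y\frac R4|\psi|^2-\wp-\zeta\tau^{-1/2}(1+W)-2|\FF||\pp| .
\end{equation}
With \eqref{eq:psiL2} and \eqref{eq:pbounds}, this proves the first inequality. For the second we may thus assume $W\le\zeta$ and $\varepsilon=\varepsilon(s)\le1$. If $\varepsilon\le\tau^{-1}$, the second line of \eqref{eq:G} gives
\[
G\ge-\zeta\varepsilon\|F\|_{L^2(Y)}\ge-\zeta\varepsilon\tau^{1/2}\ge-\zeta\varepsilon^{1/2}.
\]
If $\varepsilon\ge\tau^{-1}$, then $|\FF||\pp|\le\zeta\varepsilon^{1/4}$ by \eqref{eq:pbounds}. In this case \eqref{eq:Glow} and Proposition \ref{prop:stable} give $G\ge-\zeta\varepsilon^a$.
\end{proof}

\begin{prop}\label{prop:energy}
Assume \eqref{eq:hyp}. For large $n$ and every unit piece $X_\bullet$,
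\[
\int_{X_\bullet}e+\sum_i\int_0^\infty|G_i|\,ds\le\zeta(1+\sE).
\]
\end{prop}
\begin{proof}
Fix a reference connection which is pulled back from $Y_i$ on each end, and write $F=F_0+d\sigma$ accordingly. For fixed $n$, Assumption \ref{assume}(3) shows that $\sigma$ is bounded in $L^2(\partial X_L)$ as $L\to\infty$. The pull-back of $*\nu$ to $\partial X_L$ decays exponentially, and so does $*\nu-ds\wedge\theta_i$. By Stokes' theorem, the last term of \eqref{eq:master} therefore tends to a finite limit which does not depend on the solution.

By Lemma \ref{lem:G}, $\int_0^LG_i\ge\int_0^L|G_i|-\zeta$. By the same lemma and \eqref{eq:pbounds}, $\frac4r|\partial_sf_{i,s}|\le\frac12|G_i|+\zeta$, and this term is supported in an interval of bounded length. Finally $\int_{X_c}\ee\ge\frac12\int_{X_c}e-\zeta$. Letting $L\to\infty$ in \eqref{eq:master} bounds $\int_{X_c}e$ and $\int|G_i|$. The first inequality of Lemma \ref{lem:G} then bounds the integral of $e$ over the other unit pieces.
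\end{proof}

\section{Local compactness}

The metric and the form are allowed to vary in the next proposition, so that it applies to translates and to rescalings. The $n$-th data need only be defined on sets exhausting $U$.

\begin{prop}\label{prop:cpt}
Let $U$ be a $\Spinc$ 4-manifold with metrics $g_n\to g$ and $g_n$-self-dual forms $\omega_n\to\omega$ in $C^\infty_{loc}$, where $\omega$ is closed and nowhere zero. Consider solutions of \eqref{eq:SWn} with $\tau_n\to\infty$, with $p\to0$ locally uniformly, and with $e$ bounded in $L^1_{loc}$. Then there are a subsequence and a holomorphic cycle $C$ such that:
\begin{itemize}
\item[(a)] $j\to0$ and $F_E\to2\pi C$ as currents;
\item[(b)] $\int\chi e\to2\pi\int_C\chi\omega+\int\chi\bar e$ for all $\chi\in C_c(U)$, where $\bar e:=\ip{\kappa,\omega}-\frac14Rh+\frac12\Delta h$ satisfies $\bar e\ge e_0$;
\item[(c)] every point of $C$ is a limit of zeros of $\alpha_n$;
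\item[(d)] $|u_n|\to1$ locally uniformly on $U-C$.
\end{itemize}
\end{prop}

\subsection{The limiting current}
We first prove (a)--(c). All bounds and limits are local, and we pass to subsequences freely.

\subsubsection*{Step 1: convergence of the curvature}
By \eqref{eq:potential}, $q\to\omega$, $|u|^2\to1$ and $\beta\to0$ in $L^2$. Also $\nabla u$ is bounded in $L^2$, so $j$ is bounded in $L^{4/3}$. Since $d^*\omega=0$ and $D\psi\to0$, identity \eqref{eq:current} shows that $\ip{\nabla\psi,i\psi}\to0$ as a distribution. On the other hand,
\[
\ip{\nabla\psi,i\psi}=hj+O\big(|\beta|(|\nabla\psi|+|\alpha|)\big).
\]
Hence $j\to0$. By Lemma \ref{lem:lower}, $\Theta$ is bounded in $L^1$. So $\Theta$ and $F_E=\Theta-dj$ converge to the same closed current of locally finite mass. Call it $2\pi C$.

\subsubsection*{Step 2: integrality}
On a ball, the averaged Poincar\'e homotopy operator has a kernel of order $|x-y|^{-3}$ \cite{IL}. So $\Theta$ has a smooth primitive bounded in $L^{5/4}$. Subtracting $j$, we get $F_E=d\sigma$ with $\sigma$ bounded in $L^{5/4}$. Trivialize $E$ so that its connection is $d-i\sigma$, and put $v_n=u_n/\max(1,|u_n|)$. Then $dv_n=\nabla v_n+i\sigma v_n$ is bounded in $L^{5/4}$. So $v_n$ converges, weakly in $W^{1,5/4}$ and almost everywhere, to a map $v$ into $S^1$. Since $\ip{dv_n,iv_n}=\ip{\nabla v_n,iv_n}+|v_n|^2\sigma$,
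\[
\big|\sigma+j-\ip{dv_n,iv_n}\big|\le(1-|v_n|^2)|\sigma|+(|u|^2-1)_+|\nabla u|,
\]
and the right side tends to zero in $L^1$. Apply $d$ to get $2\pi C=d\ip{dv,iv}$. By Fact \ref{facts}(1), $C$ is integer rectifiable.

\subsubsection*{Step 3: positivity}
The closed forms $\tau^{-1/2}F$ are bounded in $L^2$ and, by Step 1, tend weakly to zero. On balls they have primitives bounded in $L^2_1$, and these converge strongly in $L^2$. Integration by parts then gives $\tau^{-1}F\wedge F\to0$ as a distribution. Now \eqref{eq:local} yields the limit formula in (b). Lemma \ref{lem:lower} and the lower semicontinuity of mass give, for $\chi\ge0$,
\[
2\pi\int_C\chi\omega+\int\chi\bar e\ge2\pi\int\chi h\,d\|C\|+\int\chi e_0 ,
\]
where $\|C\|$ is the mass measure. This measure is singular with respect to volume. So $\bar e\ge e_0$ and $\int_C\chi\omega\ge\int\chi h\,d\|C\|$. By the equality case of Wirtinger's inequality, almost every tangent plane of $C$ is a positively oriented $J$-complex line. Fact \ref{facts}(2) completes the proof of (a) and (b).

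\subsubsection*{Step 4: zeros near $C$}
Smooth points are dense in $C$. Near one, choose coordinates $(z,z')\in\mathbb C^2$ in which $C$ is $\{z=0\}$, with weight $k\ge1$. Suppose that along a subsequence $\alpha_n$ has no zeros near this point. Since $d\ip{dv,iv}=2\pi C$, the map $v$ has degree $\pm k$ on almost every circle $\{|z|=t\}\times\{z'\}$. By the theorems of Fubini and Fatou, on almost every such circle a subsequence of $v_n$ is bounded in $W^{1,5/4}$ and converges uniformly to $v$. Then $v_n$ has nonzero degree on the circle, and so vanishes in the disk that it bounds. This contradiction proves (c).

\subsection{The local model}

\begin{lemma}\label{lem:liouville}
Let $(A,\psi)$ solve \eqref{eq:SWn} on Euclidean $\R^4$, with $\tau=1$, $p=0$ and $\omega\neq0$ constant. Suppose that $\psi$ is bounded and that, for some $\Lambda$,
\begin{equation}\label{eq:growth}
\int_{B(y,t)}e\le ht^2\qquad\text{for all }y\in\R^4\text{ and }t\ge\Lambda .
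\end{equation}
Then $|u|\equiv1$.
\end{lemma}
\begin{proof}
Recall that a bounded function $\phi\ge0$ on $\R^4$ with $\Delta\phi\ge c\phi$, $c>0$, is zero. The splitting of $\mathbb S^+$ is parallel, so \eqref{eq:weitz} gives $\nabla^*\nabla\beta=-2(h+|\psi|^2)\beta$. Hence $\Delta|\beta|^2\ge4h|\beta|^2$, and $\beta=0$. The equations now say that $F$ has type $(1,1)$ and that $\alpha$ is holomorphic.

By \eqref{eq:potential} and \eqref{eq:growth}, every ball of some fixed radius $\Lambda'$ contains a point where $|u|\ge\frac12$. Let $\Sigma$ be the zero divisor of $\alpha$, and let $f=\log|u|$. The Poincar\'e--Lelong formula gives
\begin{equation}\label{eq:PL}
\Delta f=2\pi\|\Sigma\|-h^{-1}\ip{F,\omega},\qquad\ip{F,\omega}=2h^2(1-|u|^2).
\end{equation}
So $f+h|x-y|^2/4$ is subharmonic. Uniformly in $y$, it is bounded above on $B(y,3\Lambda')$ and bounded below at some point of $B(y,\Lambda')$. The Riesz representation then bounds $\int_{B(y,\Lambda')}|f|^{3/2}$ uniformly in $y$. Let $B_t$ denote balls with a fixed center. Since $\int_{B_t}(1-|u|^2)^2=O(t^2)$, the set $B_t\cap\{|f|>c\}$ has volume $O(t^2)$ for each $c>0$. H\"older's inequality gives $\int_{B_t}|f|=o(t^4)$.

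Suppose $\Sigma\neq\emptyset$, and center the balls on $\Sigma$. Take $0\le\chi\le1$ equal to $1$ on $B_t$ and supported in $B_{2t}$, with $|\Delta\chi|\le\zeta t^{-2}$. Lelong's inequality says $\|\Sigma\|(B_t)\ge\pi t^2$. In \eqref{eq:local} we have $\frac14|F\wedge F|\le e$ and $\int|\psi|^2\Delta\chi=\int(|\psi|^2-h)\Delta\chi=O(t)$. So \eqref{eq:PL}, \eqref{eq:local} and \eqref{eq:growth} give
\[
2\pi^2ht^2\le\int\chi F\wedge\omega+o(t^2)\le2\int_{B_{2t}}e+o(t^2)\le8ht^2+o(t^2).
\]
This is false for large $t$, so $\Sigma=\emptyset$. Now $\Delta f=2h(\exp(2f)-1)$ is bounded, and the uniform $L^{3/2}$ bound shows that $f$ is bounded. Then $\Delta f^2\ge cf^2$ for some $c>0$, and $f=0$.
\end{proof}

\subsection{Convergence away from the curve}
We prove Proposition \ref{prop:cpt}(d). Put $\mathcal W_n(y,t)=t^{-2}\int_{B(y,t)}e$. The substitution $(g,\omega,\tau)\mapsto(t^{-2}g,t^{-2}\omega,t^2\tau)$ preserves the form of \eqref{eq:SWn}. It multiplies $|p|$ by $t$, leaves $h$ and $|u|$ unchanged, and turns $\mathcal W_n(y,t)$ into the energy of the unit ball. Let $B$ be a ball with compact closure in $U-C$, and let $h_0=\inf_Bh$.

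\subsubsection*{Step 1: small energy persists to small scales}
We claim that there is a $\Lambda$ such that
\begin{equation}\label{eq:halve}
\mathcal W_n(y,t)\le h_0\ \Longrightarrow\ \mathcal W_n(y,t/2)\le h_0
\end{equation}
whenever $n\ge\Lambda$, $y\in B$ and $\Lambda\tau_n^{-1/2}\le t\le1/\Lambda$. If not, rescale a sequence of counterexamples with $\Lambda\to\infty$ to the unit ball. Parts (a) and (b) apply, with a flat limiting metric and a constant limiting form with $h\ge h_0$. Thus $\bar e=0$, and the limiting cycle $C'$ has $2\pi\int_{C'}\omega\le h_0$. If $C'$ met $B(0,\frac34)$, Lelong's inequality would give $2\pi\int_{C'}\omega\ge\pi^2h_0/8>h_0$. So the energy on $B(0,\frac12)$ tends to zero, which is a contradiction.

Now let $x_n\to x\in B$. The function $\bar e$ is bounded on $B$. So by (b), we can fix a small $t_0\le1/\Lambda$ such that, for large $n$, $\mathcal W_n(y,t)\le h_0$ for all $y\in B(x,t_0)$ and $t\in[t_0/2,t_0]$. By \eqref{eq:halve}, the same bound holds for all $t\in[\Lambda\tau_n^{-1/2},t_0]$.

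\subsubsection*{Step 2: blowing up}
Rescale about $x_n$ with $t=\tau_n^{-1/2}$, so that $\tau$ becomes $1$. By Step 1, the energy is bounded on unit balls, uniformly over regions exhausting $\R^4$. Here $\ip{F,q}=\ip{\omega-q+p_1,q}\le\zeta|\psi|^2$. So \eqref{eq:weitz} gives
\[
\int\ip{d\chi,d|\psi|^2}\le\zeta\int(\chi+|d\chi|)(1+|\psi|^2)
\]
for all compactly supported $\chi\ge0$. Moser iteration bounds $\sup|\psi|^2$ by the $L^2$ norm of $1+|\psi|^2$ on unit balls, and the energy controls this norm.

Thus $F^+$ is bounded, and $F$ is closed and bounded in $L^2_{loc}$. In Coulomb gauge on any ball, interior elliptic estimates bound first the connection, and then $\psi$, in $W^{1,5}$. A subsequence converges weakly in $W^{1,5}_{loc}$, and locally uniformly, to a smooth solution on $\R^4$. The limit satisfies the hypotheses of Lemma \ref{lem:liouville}, by Step 1 and lower semicontinuity. So $|u_n(x_n)|\to1$ along this subsequence. The argument applies to every subsequence and every choice of $x_n$, which proves (d). \qed

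\section{Proofs of the main theorems}

\subsection{Proving Theorem \ref{thm:local} and Corollary \ref{cor:closed}}
By Proposition \ref{prop:energy}, we may apply Proposition \ref{prop:cpt} on $U=X-Z$. The limit $C_0$ represents $c_1(E)$, because each $F_E/2\pi$ does. This proves (a). For every relatively compact open $V\subset X$, Proposition \ref{prop:cpt}(b) gives
\begin{equation}\label{eq:lsc}
2\pi\int_{C_0\cap V}\omega+\int_{V-Z}e_0\le\liminf\int_Ve .
\end{equation}
The bound on unit pieces follows.

For the second bound in (b), note that on $X_L$ we have $|\psi|^2\to h$ in $L^2$ and $|\pp|\to0$. So \eqref{eq:ee}, \eqref{eq:G}, \eqref{eq:lsc} and Proposition \ref{prop:energy} yield
\[
2\pi\int_{C_0\cap X_L}\omega+\int_{X_L-Z}\Big(e_0+\frac{Rh}4\Big)-L\sum_i\wp_i\le\zeta(1+\sE).
\]
(Apply \eqref{eq:lsc} to the interior of $X_{L'}$ and let $L'\downarrow L$.) Consider a slice far out on an end. Where $|\theta_i|\ge\varepsilon^{1/4}$, we have $e_0\ge|\nabla\theta_i|^2/4|\theta_i|-\zeta\varepsilon^{1/2}$. By \eqref{eq:tail} and \eqref{eq:stern}, the integral of $e_0+Rh/4$ over the slice is then at least $\wp_i-2\pi\ell_i-\zeta\exp(-as)$. This also holds on vanishing ends, where $\wp_i=\ell_i=0$. Integrating in $s$ completes the proof of the theorem.

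If $X$ is closed, take $\chi=1$ in \eqref{eq:local}. It gives $\int(e+R|\psi|^2/4)\to\pi c_1(\sfr)\cdot[\omega]$, whether or not $w_n^+$ comes from a closed form. So $\int e$ is bounded, and Proposition \ref{prop:cpt} and \eqref{eq:lsc} prove Corollary \ref{cor:closed}. \qed

\subsection{Proving Theorem \ref{thm:global}(a),(b) and Corollary \ref{cor:3d}}
Fix a nonvanishing end and drop the index $i$. Write $\omega_\theta=ds\wedge\theta+*\theta$, and let $\kappa_\theta$ be the corresponding form $\kappa$. Let $G_n$ be the excess of $\cc_n$. By Propositions \ref{prop:energy} and \ref{prop:cpt}, whenever $s_n\to\infty$ a subsequence of $\cc_n^{s_n}$ t-converges to a t-curve in $\R\times Y$, and this t-curve obeys the bound on unit pieces.

\begin{lemma}\label{lem:profile}
Suppose $s_n\to\infty$ and $\cc_n^{s_n}$ t-converges to $C$. For every $\chi\in C^\infty_c(\R;[0,1])$,
\[
0\le\int_C\chi\,{*\theta}\le\int_C\chi\,\omega_\theta-\ell\int\chi\,ds\le\frac1{2\pi}\liminf\int\chi(s-s_n)G_n(s)\,ds .
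\]
If $C=\R\times\gamma$, then $\int_\gamma\theta=\ell$.
\end{lemma}
\begin{proof}
The first inequality is Lemma \ref{lem:const}. By \eqref{eq:flux} and the convergence of the currents,
\[
\int_C\chi\,ds\wedge\theta_\delta=\big(\ell+O(\delta^a)\big)\int\chi\,ds .
\]
On $C$ we have $ds\wedge\theta_\delta\le ds\wedge\theta+\zeta\delta^a\omega_\theta$, by Lemmas \ref{lem:const} and \ref{lem:sard}. Letting $\delta\to0$ proves the second inequality. The third follows from the first line of \eqref{eq:G} with $\pp=0$, together with \eqref{eq:ee}, Proposition \ref{prop:cpt}(b) and \eqref{eq:stern}.

If $C=\R\times\gamma$, these inequalities and Proposition \ref{prop:energy} give $0\le(\int_\gamma\theta-\ell)\int\chi\,ds\le\zeta(1+\sE)$ for every $\chi$. So $\int_\gamma\theta=\ell$.
\end{proof}

We choose the shifts by the usual concentration-compactness argument. Put $M_n(s)=\int_{s-1}^{s+1}|G_n|$. Suppose $s^1_n,\dots,s^{k-1}_n$ have been chosen. Let $m_k$ be the supremum of $\limsup M_n(s_n)$, over all subsequences and all $s_n\to\infty$ with $|s_n-s^l_n|\to\infty$ for $l<k$. If $m_k=0$, stop. Otherwise pass to a subsequence and choose such a sequence $s_n^k$ with $M_n(s^k_n)\ge m_k/2$. Arrange also that $\cc_n^{s^k_n}$ t-converges to a t-curve $C_k$, and that each $s^k_n-s^l_n$ has constant sign. Finally take a diagonal subsequence.

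Proposition \ref{prop:energy} gives $\sum_km_k<\infty$. So if $s_n\to\infty$ diverges from every $s^k_n$, then $M_n(s_n+t)\to0$ for each $t$. By Lemmas \ref{lem:profile} and \ref{lem:const}, every limit of $\cc_n^{s_n}$ is then $\R\times\gamma$ with $\gamma\in\mathcal P$. Discard those $k$ for which $C_k$ is constant. A sequence at bounded distance from a discarded one also has only constant limits, so (a) holds. For any finitely many $k$, the functions $\chi(s-s^k_n)$ have disjoint supports when $n$ is large. Summing Lemma \ref{lem:profile} over them and letting $\chi\uparrow1$ proves (b).

For Corollary \ref{cor:3d}, pull the solutions back to $X=\R\times Y$. Then $\Etop=0$ and $\cc_n^{t}=\cc_n$ for all $t$. Apply (a) to a sequence $s_n$ which diverges from every $s_n^k$. \qed

\subsection{Proving Theorem \ref{thm:global}(c),(d)}
Continue with one nonvanishing end, and suppose $\mathcal P$ is finite. Call a sequence $s_n\to\infty$, defined along a subsequence, \emph{free} if it diverges from every $s^k_n$.

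\subsubsection*{Step 1: necks}
Let $T_n(t)$ be the current $(F-\kappa_\theta)/2\pi$ of $\cc_n^t$ on $\R\times\{\theta\neq0\}$, extended by zero to $s<-t$. It is continuous in $t$. As $t\to\infty$, it tends to the curvature current $T_n(\infty)$ of the end limit. Choose a countable dense set of test forms $\xi_m$, and put
\[
\mathfrak d(T,T')=\sum_m2^{-m}\min\big(1,|(T-T')(\xi_m)|\big).
\]
Choose $\mathfrak d$-balls with disjoint closures about the currents $\R\times\gamma$, $\gamma\in\mathcal P$.

There are a finite set $S$ of indices and a number $L_0$ with the following property for large $n$. If $t\ge L_0$ and $|t-s^k_n|\ge L_0$ for all $k\in S$, then $T_n(t)$ lies in one of these balls. Indeed, if this failed for $S=\{k\le m\}$ and $L_0=m$ for every $m$, we would get a free sequence contradicting (a).

Call the components of this set of $t$ the \emph{necks}. By continuity, each neck is labelled by a single $\gamma\in\mathcal P$. Pass to a subsequence so that the labels do not depend on $n$. Then (a) gives:
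\begin{equation}\label{eq:free}
\text{if $s_n$ is free and lies in a neck labelled $\gamma$, then $\cc_n^{s_n}$ t-converges to $\R\times\gamma$.}
\end{equation}

\subsubsection*{Step 2: the chain}
Let $t_m\to\pm\infty$. If $n_m$ grows fast enough, the sequence $s^k_{n_m}+t_m$ is free, and $T_{n_m}(s^k_{n_m}+t_m)$ has the same limit as the translates of $C_k$ by $t_m$. So \eqref{eq:free} shows that $C_k$ is asymptotic to t-orbits. If $k\in S$, they are the labels of the two adjacent necks. If $k\notin S$, both equal the label of the neck containing $s^k_n$. The same argument shows that $C_0$ is asymptotic to the label of the first neck.

Next choose a free sequence $s_n^\infty$ in the last neck, growing so fast that $\mathfrak d(T_n(s_n^\infty),T_n(\infty))\to0$. By \eqref{eq:free}, $T_n(\infty)$ converges to the cylinder over the label of the last neck. (The convergence holds on every test form, because the energy bound passes to the end limits and Proposition \ref{prop:cpt} applies to them.) Thus every finite set of indices containing $S$ gives a chain as in (c).

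\subsubsection*{Step 3: test forms on the end}
Let $\eta$ be a closed 2-form with compact support in $\{\theta\ne0\}$. Each $\gamma\in\mathcal P$ is supported on a properly embedded 1-manifold in this set. The radial homotopy formula in a thin tubular neighborhood gives
\[
\eta=\eta_\gamma+d\lambda_\gamma ,
\]
where $\eta_\gamma$ and $\lambda_\gamma$ have compact support in $\{\theta\ne0\}$ and $\eta_\gamma$ vanishes near $\gamma$. Let $V_\gamma$ be a compact neighborhood of $\supp\eta_\gamma$ in $\{\theta\neq0\}-\gamma$.

After enlarging $S$ and $L_0$, we have $|u_n|\ge\frac12$ on $\{t\}\times V_\gamma$, for large $n$ and every $t$ in a neck labelled $\gamma$. Otherwise a free sequence would contradict \eqref{eq:free} and Proposition \ref{prop:cpt}(d). By Proposition \ref{prop:cpt}(c), each $C_k$ misses $\R\times\supp\eta_\gamma$ far out on an end where it is asymptotic to $\gamma$. There the integral of $d\lambda_\gamma$ converges, by Stokes' theorem. So $\int_{C_k}\eta$ exists, and the same holds for the end of $C_0$. If $k\notin S$, then $C_k$ misses all of $\R\times\supp\eta_\gamma$ and has the limit $\gamma$ at both ends. Hence
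\begin{equation}\label{eq:zero}
\int_{C_k}\eta=\int_{C_k}d\lambda_\gamma=0\qquad(k\notin S).
\end{equation}

\subsubsection*{Step 4: proof of (d)}
Apply Step 3 to each $\eta_i$. For fixed $n$, the integral $\int_XF_E\wedge\eta$ converges, by Assumption \ref{assume}(3), Stokes' theorem, and the exponential decay of $\kappa-\kappa_\theta$ on $\supp\eta$. Increase $s_n^\infty$ so that cutting off this integral anywhere beyond $s_n^\infty/2$ changes it by at most $1/n$.

Let $t_n<t_n'$ be consecutive members of the list consisting of $0$, the $s^k_n$ with $k\in S$, and $s_n^\infty$. Let $\gamma$ label the neck between them. For large $L$, put $\chi(s)=\chi_*(s-t_n-L)\,\chi_*(t_n'-L-s)$. Where $u\neq0$ we have $F_E=-d(j/|u|^2)$. Therefore
\[
\int\chi F_E\wedge\eta=\int d\chi\wedge\frac j{|u|^2}\wedge\eta_\gamma-\int d\chi\wedge F_E\wedge\lambda_\gamma .
\]
The support of $d\chi$ stays within bounded distance of $t_n$ and $t_n'$. There $j\to0$ weakly, and $\big|j/|u|^2-j\big|\le2|\nabla u|\big|1-|u|^2\big|\to0$ in $L^1$ over $V_\gamma$. So the first term tends to zero as $n\to\infty$. The second has one contribution from each end of the neck. As $n\to\infty$ and then $L\to\infty$, these tend to $\mp2\pi\int_\gamma\lambda_\gamma$, and they cancel.

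The rest of $\int_XF_E\wedge\eta$ consists of a tail of size at most $1/n$, an integral over a compact part of $X$, and integrals over windows of bounded length about the $s^k_n$, $k\in S$. As $n\to\infty$ and then $L\to\infty$, these integrals tend to $2\pi\int_{C_0}\eta$ and $2\pi\int_{C_{i,k}}\eta_i$. Together with \eqref{eq:zero}, this proves (d).

\subsubsection*{Step 5: finiteness}
Suppose the zeros of $\theta$ are nondegenerate, and let $\varrho$ be the distance to them, so that $|\theta|$ is comparable to $\varrho$. The Poincar\'e lemma gives $*\theta=\eta+d\lambda$, with $\eta$ as in Step 3 and $|\lambda|\le\zeta\varrho|\theta|$.

Stokes' theorem applies to $\lambda$ on $C_k$. Indeed, cutting $\lambda$ off at $\varrho=t$ creates an error bounded by $\zeta$ times the integral of $\omega_\theta$ over the part of $C_k\cap\{\varrho\le2t\}$ in a bounded range of $s$, and this tends to zero with $t$. The bound on unit pieces and $|\lambda|\le\zeta\varrho|\theta|$ also show that the boundary terms at $\pm\infty$ converge to the integrals of $\lambda$ over the limiting t-orbits. For $k\notin S$ the two limits agree, so $\int_{C_k}d\lambda=0$. Then \eqref{eq:zero} gives $\int_{C_k}*\theta=0$, and $C_k$ is constant by Lemma \ref{lem:const}. Since the $C_k$ are nonconstant, every index lies in $S$. This completes the proof of (c). \qed

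\end{document}
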